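\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}

\title{FISHER'S INFORMATION FOR A PERTURBED\\ STABLE PROCESS: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A\"{\i}t-Sahalia and Jacod showed that, at high sampling frequency, a less active L\'evy perturbation costs no Fisher information about the scale and index of a symmetric stable process. The convergence is uniform over classes of perturbations, and it breaks down when their index approaches that of the stable process. We derive all three statements from one elementary inequality for the prediction of a complex exponential. The argument also gives the exact information in the case of breakdown.
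\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62F12, 62M05; secondary 60G51.\\
\emph{Key words and phrases.} L\'evy process, Fisher information, score, high frequency sampling.

\section{Introduction.}

When an asset price is modelled by a process with jumps, one wants to know whether discrete observations can separate its ordinary fluctuations from the other sources of randomness. For a Brownian motion with Poisson or Cauchy jumps added, the answer is positive in the high frequency limit [see A\"{\i}t-Sahalia (2004)]. The general answer is the main result of A\"{\i}t-Sahalia and Jacod (2004), their Theorem~2. That paper was published in 2008; our numbering and comparisons refer to the preprint. The model is
\begin{equation}\label{model}
X_t=\sigma W_t+\theta Y_t ,
\end{equation}
with $W$ symmetric stable of index $\beta\in(0,2]$ and $Y$ an independent L\'evy process. If $Y$ is less active than $W$, the information on $(\sigma,\beta)$ carried by an increment over a short time $\Delta$ is, to leading order, what it would be without $Y$.

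Later work has gone in several directions. Efficient estimators of $\sigma$ are built in A\"{\i}t-Sahalia and Jacod (2007). Ivanenko, Kulik and Masuda (2015) obtain local asymptotic normality for locally stable processes of known index, uniformly in a nuisance process, from convergence of densities and Malliavin calculus bounds on the score. Brouste and Masuda (2018) treat the joint estimation of scale and index when there is no perturbation.

The original proof has three stages. First, two lemmas show that $Y_\Delta$, suitably centered and rescaled, tends to $0$; they split $Y$ into small and large jumps and distinguish the activity indices below, at and above $1$. Next, pointwise limits of convolved densities are combined with Fatou's lemma and an argument by contradiction for the uniformity. Finally, the breakdown statement has its own proof, which uses tail bounds on stable densities that are uniform in the index, dominated convergence, and the equality case of the Cauchy--Schwarz inequality.

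We replace these three stages by one observation. The information lost by adding a noise $Z$ to a variable $U$ is the mean square error in predicting the score of $U$ from $U+Z$. An exponential $e^{iuU}$ can be predicted with mean square error at most
\[
1-|\E e^{iuZ}|^2,
\]
and exponentials span a dense subspace of $L^2$. So only the \emph{modulus} of the characteristic function of the noise matters, and it is read off the L\'evy--Khintchine formula. There is nothing to center, no decomposition of $Y$, and no limit of densities to take. Uniformity comes directly from the bound. Moreover the bound does not require $Z$ to be independent of $U$, and for this reason it also proves the breakdown statement.

The ingredients have a history. That the score of a statistic is the conditional expectation of the full score is classical [see Pollard (2013) for an account]. Our Lemma~\ref{predict} is related to the semicontinuity of the minimum mean square error [see Wu and Verd\'u (2012) and Domanovitz and Khina (2025)]. Approximating a score by finitely many exponentials is the idea behind the efficiency results of Feuerverger and McDunnough (1981). The cutoff $\Delta^{1/\beta}$ in Lemma~\ref{levy} is used for symmetric $Y$ in A\"{\i}t-Sahalia and Jacod (2007). The representation of a stable law as a scale mixture of stable laws of larger index is Bochner's subordination [see Samorodnitsky and Taqqu (1994), Section~1.3]. The passage from $\sigma$ to $\beta$ in (\ref{reduce}) below is that of the original paper, rewritten in terms of scores.

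Section~\ref{sec:setup} fixes the notation and Section~\ref{sec:base} recalls what we need about the unperturbed process. The theorem is stated in Section~\ref{sec:general} and proved in Section~\ref{sec:proofs}.

\section{Setup.}\label{sec:setup}

In (\ref{model}) we take $\sigma>0$, $\theta\in\R$, and normalize $W$ by $\E e^{iuW_t}=e^{-t|u|^\beta/2}$. The law of $Y_1$ is denoted by $G$ and its characteristic triple by $(b,c,F)$, so that
\begin{equation}\label{LK}
\E e^{ivY_\Delta}=\exp\Delta\Big(ivb-\frac{cv^2}{2}+\int\big(e^{ivx}-1-ivx1_{\{|x|\le1\}}\big)F(dx)\Big).
\end{equation}

Let $\Phi$ be the set of bounded nondecreasing functions $\phi:(0,1]\to\R_+$ with $\phi(0+)=0$. For $\phi\in\Phi$ and $\alpha\in(0,2]$, the class $\cG(\phi,\alpha)$ consists of the infinitely divisible laws with $c=0$ such that, for every $x\in(0,1]$,
\begin{equation}\label{class}
x^\alpha F([-x,x]^c)\le\phi(x)\qquad\text{and, if }\alpha=2,\qquad\int_{\{|y|\le x\}}y^2F(dy)\le\phi(x).
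\end{equation}
Put $\cG_\alpha=\bigcup_{\phi\in\Phi}\cG(\phi,\alpha)$.

Let $p_\Delta$ be the density of $X_\Delta$. The scores are $S^\sigma_\Delta=(\partial_\sigma\log p_\Delta)(X_\Delta)$ and, when $\beta<2$, $S^\beta_\Delta=(\partial_\beta\log p_\Delta)(X_\Delta)$, the derivatives being taken with $\theta$ and $G$ fixed. The entries of the Fisher information are
\[
I^{\sigma\sigma}_\Delta=\E\big[(S^\sigma_\Delta)^2\big],\qquad
I^{\sigma\beta}_\Delta=\E\big[S^\sigma_\Delta S^\beta_\Delta\big],\qquad
I^{\beta\beta}_\Delta=\E\big[(S^\beta_\Delta)^2\big].
\]
They are functions of $(\sigma,\beta,\theta,G)$, and $n$ increments carry $n$ times as much information. We write $\|\cdot\|$ for the norm of the complex space $L^2(\mathbb P)$.

\section{The baseline case.}\label{sec:base}

Let $U$ be a variable with the law of $W_1$, independent of $Y$. Its density $h_\beta$ is smooth and positive. The scale score and, for $\beta<2$, the index score of $U$ are
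\[
s(w)=-1-\frac{wh_\beta'(w)}{h_\beta(w)},\qquad k(w)=\frac{\partial_\beta h_\beta(w)}{h_\beta(w)} .
\]
We use the classical fact that the stable family has finite Fisher information:
\begin{equation}\label{finite}
\cI(\beta):=\E\, s(U)^2<\infty\quad(\beta\le2),\qquad
\cK(\beta):=\E\, k(U)^2<\infty\quad(\beta<2).
\end{equation}
For $\beta=2$ this is clear, since $s(w)=w^2-1$. For $\beta<2$, the tail expansion of $h_\beta$ gives $s(w)=O(1)$ and $k(w)=O(\log|w|)$ as $|w|\to\infty$ [see DuMouchel (1973), or Section~2 of Brouste and Masuda (2018)]. These expansions play no further role. Also $\cI(\beta)>0$, because $wh_\beta(w)$ is not constant.

\section{The semiparametric case.}\label{sec:general}

\begin{theorem}\label{main}
a) If $G\in\cG_\beta$, then as $\Delta\to0$
\begin{equation}\label{lim1}
I^{\sigma\sigma}_\Delta\to\frac{\cI(\beta)}{\sigma^2}
\end{equation}
and, when $\beta<2$,
\begin{equation}\label{lim2}
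\frac{I^{\sigma\beta}_\Delta}{\log(1/\Delta)}\to\frac{\cI(\beta)}{\sigma\beta^2},\qquad
\frac{I^{\beta\beta}_\Delta}{(\log(1/\Delta))^2}\to\frac{\cI(\beta)}{\beta^4}.
\end{equation}

b) For every $\phi\in\Phi$, $\alpha\in(0,\beta]$ and $K>0$, these convergences are uniform over $G\in\cG(\phi,\alpha)$ and $|\theta|\le K$.

c) Let $\alpha_n$ increase strictly to $\beta$, and let $G^n$ have characteristic function $e^{-|u|^{\alpha_n}/2}$. Suppose that $\Delta_n\to0$ and $\Delta_n^{1-\alpha_n/\beta}\to\rho\in[0,1]$. Then, along $(\Delta,G)=(\Delta_n,G^n)$, the left sides of (\ref{lim1}) and (\ref{lim2}) converge to the right sides multiplied by
\begin{equation}\label{factor}
\Big(\frac{\sigma^\beta}{\sigma^\beta+\rho|\theta|^\beta}\Big)^2 .
\end{equation}
In particular, if $(\beta-\alpha_n)\log\Delta_n\to0$ and $\theta\ne0$, then $\rho=1$ and the limits are strictly smaller than in (a).
\end{theorem}

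Parts (a) and (b), with the last sentence of (c), form Theorem~2 of A\"{\i}t-Sahalia and Jacod (2004). We have restored $I^{\sigma\beta}_\Delta$ in the third supremum of their part (b), where $I^{\sigma\sigma}_\Delta$ is printed. We have also made explicit the condition $\theta\neq0$, without which there is no perturbation.

The factor (\ref{factor}) is additional. For $\beta=2$ and $\rho=\theta=1$ it gives the limit $2\sigma^2/(\sigma^2+1)^2$, which is the information on $\sigma$ in the law $\mathcal N(0,\sigma^2+1)$. This corrects the value $2/(\sigma^2+1)$ given for that case in the discussion following their theorem.

\section{Proofs.}\label{sec:proofs}

\subsection{Two inequalities.}

The first lemma holds whatever the law of $U$.

\begin{lemma}\label{predict}
Let $f$ be a Borel function with $f(U)\in L^2$, and let $\varepsilon>0$. There are $u_1,\dots,u_m\in\R$ and $a_1,\dots,a_m\in\mathbb C$, depending only on $f$, $\varepsilon$ and the law of $U$, such that for every real random variable $Z$, independent of $U$ or not,
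\[
\big\|f(U)-\E[f(U)\mid U+Z]\big\|\le\varepsilon+\sum_{j=1}^m|a_j|\sqrt{1-|\E e^{iu_jZ}|^2}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $U$. If $g\in L^2(\nu)$ is orthogonal to all the functions $w\mapsto e^{iuw}$, then the finite measure $g\,d\nu$ has zero Fourier transform, so $g=0$. Hence we can choose $a_j,u_j$ with $\|f(U)-\sum_ja_je^{iu_jU}\|\le\varepsilon$. With $\varphi_j=\E e^{iu_jZ}$ we have
\[
\big\|e^{iu_jU}-\overline{\varphi_j}\,e^{iu_j(U+Z)}\big\|^2
=\E\big|1-\overline{\varphi_j}\,e^{iu_jZ}\big|^2=1-|\varphi_j|^2 .
\]
So $\sum_ja_j\overline{\varphi_j}\,e^{iu_j(U+Z)}$, which is a function of $U+Z$, lies within the stated distance of $f(U)$. The conditional expectation is the closest such function.
\end{proof}

\begin{lemma}\label{levy}
Let $G\in\cG(\phi,\alpha)$ with $\alpha\le\beta$, and let $\delta=\Delta^{1/\beta}\le1$. Then for all $v\in\R$
\[
1-|\E e^{ivY_\Delta/\delta}|^2\le C_\alpha(4+v^2)\,\phi(\delta),
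\]
where $C_\alpha=2/(2-\alpha)$ for $\alpha<2$ and $C_2=2$.
\end{lemma}

\begin{proof}
By (\ref{LK}) and $1-e^{-y}\le y$, the left side is at most
\[
2\Delta\int\Big(1-\cos\frac{vx}{\delta}\Big)F(dx)\le(4+v^2)\,\Delta\int\Big(1\wedge\frac{x^2}{\delta^2}\Big)F(dx).
\]
The last integral is at most $C_\alpha\phi(\delta)\delta^{-\alpha}$. For $\alpha=2$ this is the sum of the two conditions in (\ref{class}). For $\alpha<2$ the integral equals $\int_0^12t\,F(|x|>\delta t)\,dt\le\phi(\delta)\delta^{-\alpha}\int_0^12t^{1-\alpha}dt$. Finally $\Delta\delta^{-\alpha}=\delta^{\beta-\alpha}\le1$.
\end{proof}

\subsection{The scores as conditional expectations.}

For $r>0$ the density of $rU$ is
\[
q(x,r)=\frac1r\,h_\beta\Big(\frac xr\Big)=\frac1{2\pi}\int e^{-iux-|ru|^\beta/2}\,du .
\]
The first expression gives $r\partial_rq=s(x/r)\,q$ and $\partial_\beta q=k(x/r)\,q$. The second shows that both are bounded by $C/r$, with $C$ independent of $(x,r)$ and locally bounded in $\beta$.

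Consider a variable $RU+V$, where $R>0$ and the pair $(R,V)$ is independent of $U$. Its density is $p(x)=\E\,q(x-V,R)$. Suppose that $\sigma$ enters only through $R$, smoothly, and that $1/R$ and $|\partial_\sigma\log R|$ have nonrandom bounds locally in $\sigma$. We may then differentiate under the expectation, and Bayes' formula gives
\begin{equation}\label{score}
\frac{\partial_\sigma p(x)}{p(x)}
=\frac{\E\big[(\partial_\sigma\log R)\,s\big(\frac{x-V}{R}\big)\,q(x-V,R)\big]}{\E\,q(x-V,R)}
=\E\big[(\partial_\sigma\log R)\,s(U)\ \big|\ RU+V=x\big].
\end{equation}

By self-similarity we may take $X_\Delta=RU+V$ with $R=\sigma\Delta^{1/\beta}$ and $V=\theta Y_\Delta$. Let $\Delta<1$ and $L=\log(1/\Delta)$, so that $\partial_\beta\log R=L/\beta^2$. Then (\ref{score}), and the same differentiation in $\beta$ when $\beta<2$, give
\begin{equation}\label{scores}
S^\sigma_\Delta=\frac1\sigma\,\E[s(U)\mid X_\Delta],\qquad
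S^\beta_\Delta=\frac{\sigma L}{\beta^2}\,S^\sigma_\Delta+\E[k(U)\mid X_\Delta].
\end{equation}
Conditional expectation contracts $L^2$, so $\|S^\sigma_\Delta\|^2\le\cI(\beta)/\sigma^2$ and the last term in (\ref{scores}) has squared norm at most $\cK(\beta)$. Expanding the products, we obtain for $\beta<2$
\begin{equation}\label{reduce}
\frac{I^{\sigma\beta}_\Delta}{L}=\frac{\sigma}{\beta^2}\,I^{\sigma\sigma}_\Delta+O(1/L),\qquad
\frac{I^{\beta\beta}_\Delta}{L^2}=\frac{\sigma^2}{\beta^4}\,I^{\sigma\sigma}_\Delta+O(1/L)
\end{equation}
as $\Delta\to0$, uniformly over all $G$ and $\theta$.

\subsection{Proof of Theorem \ref{main}.}

By (\ref{reduce}), in each of the three parts it suffices to treat $I^{\sigma\sigma}_\Delta$.

\medskip
\emph{Parts (a) and (b).} Observing $X_\Delta$ is the same as observing $U+Z$, where $Z=\theta Y_\Delta/(\sigma\Delta^{1/\beta})$. Fix $\varepsilon>0$ and take $a_j,u_j$ from Lemma~\ref{predict} with $f=s$. For $G\in\cG(\phi,\alpha)$ and $|\theta|\le K$, we get from (\ref{scores}), Pythagoras' theorem and the two lemmas that
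\begin{align*}
0\le\cI(\beta)-\sigma^2I^{\sigma\sigma}_\Delta
&=\big\|s(U)-\E[s(U)\mid U+Z]\big\|^2\\
&\le\Big(\varepsilon+\sqrt{C_\alpha\,\phi(\Delta^{1/\beta})}\ \sum_{j=1}^m|a_j|\sqrt{4+K^2u_j^2/\sigma^2}\Big)^2 .
\end{align*}
The right side does not involve $G$ or $\theta$, and tends to $\varepsilon^2$ as $\Delta\to0$. Since $\varepsilon$ is arbitrary, this proves (b). Part (a) is the case $\alpha=\beta$.

\medskip
\emph{Part (c).} For $0<\gamma<1$ and $a\ge0$, the function $\lambda\mapsto e^{-a\lambda^\gamma}$ is the Laplace transform of a probability law on $[0,\infty)$ [see Feller (1971), Section XIII.6]. So we can take $A_n\ge0$, independent of $U$ and not depending on $\sigma$, with
\[
\E e^{-\lambda A_n}=\exp\Big(-\tfrac12\,|\theta|^{\alpha_n}\Delta_n^{1-\alpha_n/\beta}(2\lambda)^{\alpha_n/\beta}\Big).
\]
This tends to $e^{-\lambda\rho|\theta|^\beta}$, so $A_n\to\rho|\theta|^\beta$ in probability. Put $R_n=(\sigma^\beta+A_n)^{1/\beta}$. Conditioning on $A_n$ gives
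\[
\E e^{iuR_nU}=\E e^{-(\sigma^\beta+A_n)|u|^\beta/2}
=\exp\Big(-\tfrac12|\sigma u|^\beta-\tfrac12\Delta_n^{1-\alpha_n/\beta}|\theta u|^{\alpha_n}\Big),
\]
which is the characteristic function of $\Delta_n^{-1/\beta}X_{\Delta_n}$ when $G=G^n$. This holds for every $\sigma$, so $R_nU$ and $X_{\Delta_n}$ carry the same information on $\sigma$. By (\ref{score}) with $V=0$,
\[
I^{\sigma\sigma}_{\Delta_n}=\big\|\E[B_n\,s(U)\mid R_nU]\big\|^2,\qquad
B_n=\partial_\sigma\log R_n=\frac{\sigma^{\beta-1}}{\sigma^\beta+A_n}\in(0,1/\sigma].
\]

Let $r=(\sigma^\beta+\rho|\theta|^\beta)^{1/\beta}$ and $B=\sigma^{\beta-1}/r^\beta$ be the limits in probability of $R_n$ and $B_n$. By bounded convergence and independence, $\|(B_n-B)s(U)\|\to0$. Next, $R_nU=r(U+Z_n)$ with $Z_n=(R_n/r-1)U\to0$ in probability. Thus $\E e^{iuZ_n}\to1$ for each $u$, and Lemma~\ref{predict} shows that $\E[s(U)\mid R_nU]\to s(U)$ in $L^2$. Together these give $\E[B_ns(U)\mid R_nU]\to B\,s(U)$ in $L^2$. Hence $I^{\sigma\sigma}_{\Delta_n}\to B^2\cI(\beta)$, which is $\cI(\beta)/\sigma^2$ multiplied by (\ref{factor}). \qed

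\end{document}
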